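# SHARP RATES IN THE STRONG INVARIANCE PRINCIPLE FOR ASSOCIATED RANDOM FIELDS

Claude

*Autonomous unpublished manuscript*

We determine the best exponent in Balan's [*Ann. Probab.* **33** (2005) 823–840] strong invariance principle for associated random fields, under the original hypotheses, and extend the approximation to the whole orthant. If the moments of order $p>2$ are bounded, the error on a rectangle is, up to logarithms, its volume to the power $1/p$ plus the square root of its largest face. For a nondegenerate field, the second term disappears when the Wiener process is replaced by a Gaussian field with the same covariances. The proof uses an Ornstein–Uhlenbeck interpolation whose rate is a matrix built from dyadic rectangles.

**1. Introduction.** A family of random variables is *associated* if any two bounded, coordinatewise nondecreasing functions of finitely many of its members have nonnegative covariance [Esary, Proschan and Walkup (1967)]. Since Newman (1980) and Cox and Grimmett (1984), limit theorems for a zero-mean associated field $(X_j)_{j\in\mathbf Z_+^d}$, $\mathbf Z_+=\{1,2,\dots\}$, have been stated in terms of
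$$u(r):=\sup_j\sum_{i:\|i-j\|\ge r}\operatorname{cov}(X_i,X_j),\qquad \|i\|:=\max_s|i_s|.$$
Write $S_N:=\sum_{j\le N}X_j$ and $[N]:=N_1\cdots N_d$.

Yu (1996) proved a strong invariance principle for $d=1$, assuming bounded moments of order $p>2$ and exponential decay of $u$. Balan (2005) treated weakly stationary fields with $d\ge2$ under the same assumptions. She constructed a $d$-parameter Wiener process $W$ such that, for some $\varepsilon>0$,
$$S_N-W_N=O([N]^{1/2-\varepsilon})\quad\text{a.s. on } G_\tau:=\{N: N_s\ge([N]/N_s)^\tau\text{ for all }s\}.\tag{1}$$
This was extended to a wider dependence class by Bulinski and Shashkin (2006), to negative association by Cai (2011), and to power decay by Shashkin (2007, 2008). To our knowledge, the best $\varepsilon$ has not been identified for associated variables, even when $d=1$.

Sharp rates are known under other structural assumptions. For $d=1$ the rate $N^{1/p}$ is due to Komlós, Major and Tusnády (1976) for i.i.d. variables, and to Berkes, Liu and Wu (2014) for functions of an i.i.d. sequence. For i.i.d. fields and $\|N\|\le n$, Rio (1993) obtained $n^{d/p}+n^{(d-1)/2}$ up to logarithms, and Rio (1997) removed the second term when $d=2$.

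The closest result to ours is that of Bonnerjee and Karmakar (2026). They obtain $n^{d/p}+n^{(d-1)/2}$, up to logarithms, for $d\ge2$ and stationary functions of an i.i.d. field, under a mild power decay of functional dependence coefficients. They also show by an example that the surface term can be necessary. Their construction uses the underlying i.i.d. variables, which association does not provide. Its Gaussian coupling step does not go below the fourth root of the volume.

We now fix our assumptions. Let $\operatorname{Lip}$ denote the Lipschitz constant for the $\ell^1$-norm. Call a square integrable field *$\theta$-dependent* if
$$|\operatorname{cov}(f(X_I),g(X_J))|\le \operatorname{Lip}(f)\operatorname{Lip}(g)\,(|I|\wedge|J|)\,\theta_r\tag{2}$$
for all Lipschitz $f,g$ and all finite $I,J$ at distance at least $r\ge2$. Apart from the restriction to $r\geq2$, this is the $(BL,\theta)$-dependence of Bulinski and Suquet (2001). An associated field satisfies (2) with $\theta_r=u(r)$. So does a negatively associated field, with absolute values in the definition of $u$ [Bulinski and Shabanovich (1998)]. The conditions are:

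(C1) $\sup_jE|X_j|^p<\infty$ for some $p>2$.

(C2) $\theta_r=O(e^{-\lambda r})$ for some $\lambda>0$.

(C2′) $\theta_r=O(r^{-\nu})$ for some $\nu\ge6d$.

(C3) $\operatorname{var}(\sum_jx_jX_j)\ge c_0\sum_jx_j^2$ for some $c_0>0$ and all finitely supported $x$.

Put
$$\Delta(x):=\begin{cases}x^{1/p}(\log x)^{9d+9}&\text{under (C2)},\\ x^{1/p+27(d+1)/\nu}&\text{under (C2′)}.\end{cases}$$
For a weakly stationary field, let $\rho(i-j):=E X_iX_j$ and $\sigma^2:=\sum_i\rho(i)$. The set of *correlated directions* is
$$\mathcal S:=\{s:\rho(i)\ne0\text{ for some }i\text{ with }i_s\ne0\}.$$

THEOREM 1.1. *Let $d\ge1$ and let $(X_j)$ be a weakly stationary, zero-mean associated field with $\rho(0)>0$. Assume* (C1), *and* (C2) *or* (C2′) *with $\theta_r=u(r)$. Then the field can be realized together with a $d$-parameter Wiener process $W$ of variance $\sigma^2$ so that*
$$S_N-W_N=O\Big(\Delta([N])+\sum_{s\in\mathcal S}\Big(\frac{[N]}{N_s}\log[N]\Big)^{1/2}\Big)\qquad\text{a.s.}$$
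*as $[N]\to\infty$, with no restriction on $N\in\mathbf Z_+^d$. The same holds for every weakly stationary, zero-mean $\theta$-dependent field with $\sigma^2>0$ that satisfies* (C1) *and* (C2) *or* (C2′).

The surface term comes only from the mismatch between $\rho$ and the covariance of white noise. This is the content of the next result, which does not assume stationarity.

THEOREM 1.2. *Let $d\ge1$ and let $(X_j)$ be a zero-mean $\theta$-dependent field satisfying* (C1), (C3), *and* (C2) *or* (C2′). *Then it can be realized together with a centered Gaussian field $(Z_j)$ having the same covariances so that*
$$S_N-\sum_{j\le N}Z_j=O(\Delta([N]))\qquad\text{a.s.}$$
*as $[N]\to\infty$, with no restriction on $N\in\mathbf Z_+^d$.*

Under (C2), both terms in Theorem 1.1 are sharp up to logarithms (Section 6). In particular, we obtain the best exponent in (1).

COROLLARY 1.3. *Let $d\ge2$, $0<\tau<1/(d-1)$ and*
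$$\varepsilon^*:=\min\Big\{\frac12-\frac1p,\ \frac{\tau}{2(1+\tau)}\Big\}.$$
*For associated fields as in Theorem 1.1 satisfying* (C2), *relation* (1) *holds for every $\varepsilon<\varepsilon^*$. For each $\varepsilon>\varepsilon^*$ there is such a field for which* (1) *fails under every coupling.*

For $d=1$, Theorem 1.1 gives the Komlós–Major–Tusnády rate, up to logarithms, for associated sequences satisfying (C2). For i.i.d. fields $\mathcal S$ is empty, so it removes Rio's surface term for rectangles in every dimension.

When $\|N\|\le n$ and (C2) holds, the bound in Theorem 1.1 is at most that of Bonnerjee and Karmakar up to logarithms, and it adapts to the shape of $N$. Theorem 1.2 goes below both their surface term and the fourth root of the volume when $p$ is large. Neither set of hypotheses contains the other.

We have not optimized the constants $9d+9$ and $27(d+1)$. Under (C2′) our results are informative only when $1/p+27(d+1)/\nu<1/2$, so they do not replace earlier results for slowly decaying covariances.

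**2. Description of the method.** The main task is Theorem 1.2, whose hypotheses are in force until the end of its proof in Section 5. We may assume that $\theta_r$ is a constant multiple of $e^{-\lambda r}$ or of $r^{-\nu}$. The letter $C$ denotes constants that depend only on $d$ and on the constants in the hypotheses. For vectors, $|\cdot|$ is the Euclidean norm. Inequalities between symmetric matrices refer to quadratic forms.

For $k\in\{0,1,\dots\}^d$, define
$$B_k:=\mathbf Z^d\cap\prod_{s=1}^d[2^{k_s},2^{k_s+1}),\qquad n_k:=|B_k|,\qquad L_k:=1+k_1+\dots+k_d.$$
These blocks partition $\mathbf Z_+^d$, and $n_k\le[j]<2^dn_k$ for $j\in B_k$. Under (C2), put $m_k:=aL_k$ with an integer $a\ge\max(2,3/\lambda)$. Under (C2′), put $m_k:=2\lceil n_k^{3/\nu}\rceil$. In both cases
$$L_k\le Cm_k,\qquad m_k^{2d}\le Cn_k,\qquad \sum_km_k^{-d-1}<\infty,\tag{3}$$
$$\theta_{m_k}\le Cn_k^{-3},\qquad\theta_{m_km_l}\le C(n_kn_l)^{-3}.\tag{4}$$
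Suppose that $i\in B_k$, $j\in B_l$ and $\|i-j\|\le m_k$. Then $[i]\le(1+m_k)^d[j]$. By (3) this gives $n_k\le Cn_l^2$, and so
$$n_k\le Cm_k^dn_l,\qquad m_k\le Cm_l^2.\tag{5}$$

Let $\mathcal R_k$ be the set of nonempty lattice rectangles in $B_k$, so that $|\mathcal R_k|\le n_k^2$. Write $x(R):=\sum_{j\in R}x_j$ and $\|x\|_k:=\max_{R\in\mathcal R_k}|x(R)|$. For a centered Gaussian field $Y$, the usual maximal bound reads
$$E\|Y\|_k\le CL_k^{1/2}\max_{R\in\mathcal R_k}(\operatorname{var}Y(R))^{1/2}.\tag{6}$$

Fix a finite union $V$ of blocks. No constant will depend on $V$. Give $\mathbf R^V$ the norm
$$\|x\|_*:=\sum_{k:B_k\subseteq V}\frac{\|x\|_k}{\omega_k},\qquad\omega_k:=n_k^{1/p}m_k^{9d+9}.$$
Let $\mathcal W(Y,Y')$ be the minimum of $E\|Y-Y'\|_*$ over all couplings. By Kantorovich–Rubinstein duality and mollification, it equals the supremum of $|E\phi(Y)-E\phi(Y')|$ over $C^1$ functions $\phi$ that are 1-Lipschitz for $\|\cdot\|_*$. We will show that $\mathcal W(X,Z)\le C$ on $V$, using
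$$\mathcal W(X,Z)\le\mathcal W(X,\bar X)+\mathcal W(\bar X,Y_0)+\mathcal W(Y_0,Y_\infty)+\mathcal W(Y_\infty,\bar Z)+\mathcal W(\bar Z,Z).\tag{7}$$
Here $\bar X$ is a truncation of $X$, and $\bar Z$ is Gaussian with the covariances of $\bar X$. The vectors $Y_0$ and $Y_\infty$ are distributed as $\bar X$ and $\bar Z$ plus an independent Gaussian noise whose sums over rectangles are small.

Section 3 constructs these objects and bounds all terms in (7) except the middle one. Section 4 joins $Y_0$ to $Y_\infty$ by an Ornstein–Uhlenbeck path $Y_t$. Only the conditional expectation of the velocity given $Y_t$ affects the law of $Y_t$. After normalization this turns out to be of order $1/t$, so integration in $t$ costs one logarithm. No gaps between blocks are needed.

Estimating transport distances along the Ornstein–Uhlenbeck semigroup goes back to Otto and Villani (2000). Ledoux, Nourdin and Peccati (2015) and Bonis (2020) bound the velocity by writing it as a conditional expectation, and Fang and Koike (2023) do so under local dependence. Chatterjee (2012) applied Stein's method to strong embeddings. The dyadic factorization in Lemma 3.2 is standard in discrepancy theory; see Matoušek, Nikolov and Talwar (2020). The new step here is to use that factorization as the rate of the semigroup.

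**3. The truncation and the noise.** Observe first that (2), applied to $I=\{i\}$ and $g(x)=\sum_j\pm x_j$, gives
$$\sum_{j:\|i-j\|\ge r}|\operatorname{cov}(X_i,X_j)|\le\theta_r,\qquad r\ge2.\tag{8}$$

For $j\in B_k$ let $M_j:=M_*n_k^{1/p}$, where $M_*\ge1$ is a constant. Define $\bar X_j$ by clipping $X_j$ to $[-M_j/2,M_j/2]$ and then centering. Then $|\bar X_j|\le M_j$, and $\bar X$ satisfies (C1), (2) and (8). Let $\Sigma$ be the covariance matrix of $\bar X$ on $V$.

LEMMA 3.1. *The constant $M_*$ can be chosen so that $(c_0/2)I\le\Sigma\le CI$ and $\mathcal W(X,\bar X)+\mathcal W(\bar Z,Z)\le C$.*

PROOF. The bound $\Sigma\le CI$ follows from (8). By (C1),
$$E|X_j-\bar X_j|\le CM_j^{1-p},\qquad\|X_j-\bar X_j\|_{p/(p-1)}\le CM_j^{2-p}.$$
The first estimate gives $E\|X-\bar X\|_k\le Cn_k^{1/p}$. Hence $\mathcal W(X,\bar X)\le C$ by (3).

Let $\Sigma^0$ be the covariance matrix of $X$ on $V$, and put $\alpha_i:=\sum_j|\Sigma^0_{ij}-\Sigma_{ij}|$. The second estimate and Hölder's inequality give $|\Sigma^0_{ij}-\Sigma_{ij}|\le C(M_i^{2-p}+M_j^{2-p})$. Thus, by (8), for all $r\ge2$,
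$$\alpha_i\le Cr^d\max_{\|j-i\|\le r}M_j^{2-p}+2\theta_r,\tag{9}$$
with $C$ independent of $M_*$. Moreover $-\Omega\le\Sigma^0-\Sigma\le\Omega$, where $\Omega:=\operatorname{diag}(\alpha_i)$. Choosing first $r$ and then $M_*$ large makes every $\alpha_i\le c_0/2$. Then $\Sigma\ge(c_0/2)I$ by (C3).

For $i\in B_k$, take $r=m_k$ in (9). By (4) and (5), $\alpha_i\le Cm_k^{2d}n_k^{2/p-1}$. Add to $Z$ an independent $N(0,\Omega-\Sigma^0+\Sigma)$ vector, and add to $\bar Z$ an independent $N(0,\Omega)$ vector. The two sums have the same law. Both added vectors have covariance at most $2\Omega$, so by (6) their expected $\|\cdot\|_k$-norms are at most $Cn_k^{1/p}m_k^{d+1/2}$. Summation over $k$ gives $\mathcal W(\bar Z,Z)\le C$. □

LEMMA 3.2. *There are a positive definite matrix $D$ on $\mathbf R^V$ and numbers $1\le\varrho_k\le Cn_k^{1/p}m_k^{7d+6}$ such that, with $\epsilon_j:=((D^{-1})_{jj})^{1/2}$,*
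$$M_j\epsilon_j\le m_k^{-6d-6}\quad(j\in B_k),\qquad\langle1_R,D1_R\rangle\le\varrho_k^2\quad(R\in\mathcal R_k).$$

PROOF. On $\mathbf R^{B_k}$ put $K_k:=\sum_Q1_Q1_Q^{\mathsf T}$, where $Q$ runs over all products of dyadic intervals contained in $B_k$. Singletons are included, so $K_k\ge I$. Each site lies in at most $L_k^d$ of the sets $Q$, so $(K_k)_{jj}\le L_k^d$.

Each $R\in\mathcal R_k$ is a disjoint union of at most $(2L_k)^d$ sets $Q$. By the Cauchy–Schwarz inequality, $x(R)^2\le(2L_k)^d\langle x,K_kx\rangle$ for all $x$. Taking $x=K_k^{-1}1_R$ yields $\langle1_R,K_k^{-1}1_R\rangle\le(2L_k)^d$.

Let $\kappa_k:=M_*n_k^{1/p}m_k^{6d+6}L_k^{d/2}$. The block diagonal matrix $D:=\bigoplus_k\kappa_k^2K_k^{-1}$ and the numbers $\varrho_k:=\kappa_k(2L_k)^{d/2}$ have the required properties. □

Let $Y_0$ be $\bar X$ plus an independent $N(0,D)$ vector, and let $Y_\infty$ have law $N(0,\Sigma+D)$. By (6) and (3),
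$$\mathcal W(\bar X,Y_0)+\mathcal W(Y_\infty,\bar Z)\le C\sum_k\varrho_kL_k^{1/2}/\omega_k\le C.\tag{10}$$

We also need a Bernstein-type inequality, which is proved in the Appendix.

LEMMA 3.3. *Let $(X_j)_{j\in V}$ satisfy* (2). *Let $B\subseteq V$ have $n$ elements, and let $2\le m\le\mu$ be integers. For $i\in B$ and $R$ in a finite set $\mathcal R$, let $\eta_i^R$ be a function of $(X_j:\|j-i\|\le m)$ with supremum norm and Lipschitz constant at most $\beta$. Suppose that $\sum_iE(\eta_i^R)^2\le v^2$ for each $R$. Then*
$$E\max_{R\in\mathcal R}\Big|\sum_{i\in B}(\eta_i^R-E\eta_i^R)\Big|\le C\mu^d\big\{(v+\beta)\log(2n|\mathcal R|)+\beta n^2|\mathcal R|m^d\theta_\mu\big\}.$$

**4. The approximation theorem.** In this section we write $X$ for $\bar X$. Let $\xi$ be a standard Gaussian vector in $\mathbf R^V$, independent of $X$. Put
$$A:=(\Sigma^{-1/2}D\Sigma^{-1/2})^{1/2},\qquad\Lambda_t:=(I-e^{-2tA}+A^2)^{1/2},\qquad H_t:=\Lambda_t^{-1}e^{-tA},$$
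$$Y_t:=\Sigma^{1/2}\big(e^{-tA}\Sigma^{-1/2}X+\Lambda_t\xi\big),\qquad t\ge0.$$
Since $\Sigma^{1/2}A^2\Sigma^{1/2}=D$, the vector $Y_0$ has the law prescribed in Section 3. As $t\to\infty$, $Y_t$ converges in $L^1$ to a vector $Y_\infty$ with law $N(0,\Sigma+D)$.

Let $1_j$ be the $j$th coordinate vector, and define
$$h_j:=H_t\Sigma^{-1/2}1_j,\qquad g_j:=\langle h_j,\xi\rangle,\qquad P_t:=\Sigma^{1/2}Ae^{-tA}\Sigma^{-1/2}.$$
The matrices $\Lambda_t$ and $H_t$ are functions of $A$, and $\dot\Lambda_t=Ae^{-tA}H_t$. Therefore
$$Y_t=\Sigma^{1/2}\Lambda_t\Big(\xi+\sum_jX_jh_j\Big),\qquad\dot Y_t=-P_t(X-\Sigma g).\tag{11}$$
For $R\in\mathcal R_k$, set $w^R:=P_t^{\mathsf T}1_R/\varrho_k$. Finally, let $\chi_k(t):=\min(1,n_k/t)$, and note that $(1+t^2)^{-1/2}\le\chi_k(t)$.

LEMMA 4.1. *For $t>0$, $j\in V$ and $R\in\mathcal R_k$,*
$$|h_j|\le\frac{\epsilon_j}{\sqrt{1+t^2}},\qquad\sum_{j'}\langle h_j,h_{j'}\rangle^2\le\frac{C\epsilon_j^2}{t^2},\qquad|w^R|\le C\chi_k(t),\qquad|w^R_j|\le\frac{\epsilon_j}t.$$

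PROOF. Let $f:=1_R/\varrho_k$. By the definition of $A$ and Lemma 3.2,
$$|A^{-1}\Sigma^{-1/2}1_j|=\epsilon_j,\qquad|A\Sigma^{1/2}f|=\langle f,Df\rangle^{1/2}\le1.\tag{12}$$
Furthermore,
$$H_t^{-2}=e^{2tA}-I+A^2e^{2tA}\ge2tA+(1+t^2)A^2.$$
Hence $|H_tx|\le(1+t^2)^{-1/2}|A^{-1}x|$ and $|H_t^2x|\le|A^{-1}x|/(2t)$ for all $x$. The first of these gives the first claim. The sum in the second claim equals $|\Sigma^{-1/2}H_t^2\Sigma^{-1/2}1_j|^2$, so that claim follows from Lemma 3.1.

Next, $w^R=\Sigma^{-1/2}e^{-tA}A\Sigma^{1/2}f$. By (12), $|w^R|\le C$. Since $Ae^{-tA}\le t^{-1}I$, we also have $|w^R|\le C|f|/t\le Cn_k/t$. Finally,
$$|w_j^R|=|\langle e^{-tA}\Sigma^{-1/2}1_j,\,A\Sigma^{1/2}f\rangle|\le t^{-1}|A^{-1}\Sigma^{-1/2}1_j|=\epsilon_j/t.\qquad\square$$

We will use Pisier's (1986) inequality. If $F$ is a smooth map from $\mathbf R^V$ to a finite-dimensional normed space, and its derivative $F'$ grows at most exponentially, then
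$$E\|F(\xi)-EF(\xi)\|\le\tfrac\pi2E\|F'(\xi)\xi'\|,\tag{13}$$
where $\xi'$ is an independent copy of $\xi$.

The next lemma is the main estimate.

LEMMA 4.2. *Let $B_k\subseteq V$, and let $\Phi:\mathbf R^V\to\mathbf R^V$ be a Borel map with $|\langle\Phi(x),y\rangle|\le\|y\|_k/\varrho_k$ for all $x,y$. Then, for $t>0$,*
$$|E\langle\Phi(Y_t),\dot Y_t\rangle|\le C\min\{n_k^3,\ m_k^{d+1}\chi_k(t)/t\}.$$

PROOF. Put $\psi:=P_t^{\mathsf T}\Phi$. Then
$$|\langle\psi(x),y\rangle|\le\max_{R\in\mathcal R_k}|\langle w^R,y\rangle|\quad\text{for all }x,y.\tag{14}$$
In particular, $|\psi_i|\le1/t$, by Lemma 4.1 and because $\epsilon_i\le1$. By (11), the quantity to be bounded is $|E\langle\psi(Y_t),X-\Sigma g\rangle|$.

The variable $\langle w^R,X\rangle$ has standard deviation at most $C$. The variable $\langle w^R,\Sigma g\rangle$ has standard deviation
$$|H_te^{-tA}A\Sigma^{1/2}1_R|/\varrho_k\le Cn_k^{1/2},$$
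since $H_tA\le I$. Summing over $R$ in (14) gives the bound $Cn_k^3$.

For the other bound, it suffices by (3) to prove that, for every block $B_l\subseteq V$,
$$\Big|\sum_{i\in B_l}E\big[\psi_i(Y_t)\big(X_i-(\Sigma g)_i\big)\big]\Big|\le Cm_k^{d+1}m_l^{-d-1}\frac{\chi_k(t)}t.\tag{15}$$

Fix $l$. Write $m:=m_l$, $b:=(2m+1)^d$ and $U_i:=\{j\in V:\|j-i\|\le m\}$. Let $U:=\bigcup_{i\in B_l}U_i$, and set
$$\delta:=\max_{j\in U}M_j\epsilon_j,\qquad\delta_t:=\frac{\delta}{\sqrt{1+t^2}},\qquad g^*:=\max_{j\in U}\frac{|g_j|}{|h_j|},\qquad\Xi:=(1+g^*)e^{b\delta g^*}.$$
By Lemma 3.2 and (5),
$$\delta\le Cm^{-3d-3}.\tag{16}$$

The variable $g^*$ is the largest absolute value of at most $bn_l\le e^{Cm}$ standard normal variables. Hence $E(g^*)^2\le Cm$. Also, for fixed $c>0$, Jensen's inequality gives
$$Ee^{cg^*/\sqrt m}\le(Ee^{c\sqrt mg^*})^{1/m}\le 2e^{C+c^2/2}.$$
Since $b\delta\le Cm^{-1/2}$, we obtain
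$$Ee^{b\delta g^*}\le C,\qquad E\,\Xi\le Cm^{1/2}.\tag{17}$$

For $i\in B_l$, define
$$a_i:=\sum_{j\in U_i}X_jh_j,\qquad\mathcal E_i:=\exp\big(-\langle a_i,\xi\rangle-|a_i|^2/2\big).$$
Let $E_X$ denote integration over $X$ with $\xi$ fixed. Put
$$\eta_i:=X_i(1-\mathcal E_i),\qquad r_i(\xi):=E_X\big[X_i(\mathcal E_i-1+\langle a_i,\xi\rangle)\big].$$
Then $E_X\eta_i=\sum_{j\in U_i}\Sigma_{ij}g_j-r_i$, and so
$$X_i-(\Sigma g)_i=X_i\mathcal E_i-\sum_{j\notin U_i}\Sigma_{ij}g_j+(\eta_i-E_X\eta_i)-r_i.\tag{18}$$
We estimate the contribution of each of these four terms to (15).

*The first term.* Given $X$, weighting the Gaussian law by $\mathcal E_i$ amounts to replacing $\xi$ by $\xi-a_i$. By (11), this removes the variables indexed by $U_i$ from $Y_t$. Thus
$$E[\psi_i(Y_t)X_i\mathcal E_i]=E[X_i\Psi_i(X_{V\setminus U_i})],$$
where
$$\Psi_i(x):=E\psi_i\Big(\Sigma^{1/2}\Lambda_t\Big(\xi+\sum_{j\notin U_i}x_jh_j\Big)\Big).$$
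Differentiating the Gaussian density gives $|\partial_j\Psi_i|\le|h_j|\sup|\psi_i|\le\chi_k(t)/t$. Since $EX_i=0$, inequality (2) bounds the expectation above by $\theta_m\chi_k(t)/t$ in absolute value. By (4), the sum over $i\in B_l$ is at most $Cn_l^{-2}\chi_k(t)/t$.

*The second term.* We have $|\psi_i|\le1/t$ and $E|g_j|\le\chi_k(t)$. By (8), this term also contributes at most $n_l\theta_m\chi_k(t)/t\le Cn_l^{-2}\chi_k(t)/t$.

*The third term.* Fix $\xi$, and regard $\mathcal E_i$ as a function on $\prod_{j\in U_i}[-M_j,M_j]$. On this set, Lemma 4.1 gives $|a_i|\le b\delta_t\le C$ and $|\langle a_i,\xi\rangle|\le b\delta_tg^*$. Consequently,
$$\mathcal E_i\le e^{b\delta g^*},\qquad|1-\mathcal E_i|\le Cb\delta_t\Xi,\qquad|\partial_j\mathcal E_i|=|g_j+\langle a_i,h_j\rangle|\,\mathcal E_i\le C\delta_t\Xi.\tag{19}$$
Also $|w_i^R|M_i\le\delta/t\le C/t$. Extend $w_i^R\eta_i$ to all arguments by clipping the coordinates. These functions satisfy the hypotheses of Lemma 3.3 with
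$$\beta=Cb\delta_t\Xi/t,\qquad v=C\chi_k(t)\,b\delta_t\Xi.$$
Since $\delta_t\le\delta\min\{\chi_k(t),1/t\}$, we have $v+\beta\le Cb\delta\,\Xi\,\chi_k(t)/t$.

Apply Lemma 3.3 with $B=B_l$, $\mathcal R=\mathcal R_k$ and $\mu=m_km$. By (3) and (4), $n_l^2n_k^2m^d\theta_\mu\le C$ and $\log(2n_ln_k^2)\le C\mu$. Now integrate over $\xi$. By (14), (16) and (17), the contribution of this term is at most
$$C(m_km)^{d+1}b\,\delta\,m^{1/2}\frac{\chi_k(t)}t\le Cm_k^{d+1}m^{-d-3/2}\frac{\chi_k(t)}t.$$

*The fourth term.* By (14), it suffices to bound $E\max_R|F_R(\xi)|$, where $F_R:=\sum_{i\in B_l}w_i^Rr_i$. Given $X$, the variable $\mathcal E_i$ has mean one. Hence both $F_R(\xi)$ and its gradient have mean zero. Its Hessian is
$$\nabla^2F_R(\xi)=\sum_{i\in B_l}w_i^RE_X[X_i\mathcal E_i\,a_ia_i^{\mathsf T}].$$
Two applications of (13), in the space $\ell^\infty(\mathcal R_k)$, give
$$E\max_R|F_R(\xi)|\le\frac{\pi^2}4E\max_R|\langle\xi',\nabla^2F_R(\xi)\xi''\rangle|,$$
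where $\xi,\xi',\xi''$ are independent copies. For a fixed matrix $Q$ and $q\ge2$, the $L^q$-norm of $\langle\xi',Q\xi''\rangle$ is at most $q\|Q\|_{HS}$, where $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm. Take $q=2L_k$, so that $|\mathcal R_k|^{1/q}\le2$. This gives
$$E\max_R|F_R(\xi)|\le CL_k\,E\max_R\|\nabla^2F_R(\xi)\|_{HS}.\tag{20}$$

Let $X'$ be an independent copy of $X$, and let $a_i'$ be the corresponding vectors. By (19),
$$\|\nabla^2F_R(\xi)\|_{HS}^2\le e^{2b\delta g^*}\sum_{i,i'\in B_l}|w_i^Rw_{i'}^R|\,E\big[|X_iX'_{i'}|\langle a_i,a'_{i'}\rangle^2\big].$$
We use the two bounds
$$\langle a_i,a'_{i'}\rangle^2\le b^2\sum_{j\in U_i,\,j'\in U_{i'}}X_j^2(X'_{j'})^2\langle h_j,h_{j'}\rangle^2,\qquad E|X_i|X_j^2\le CM_j.$$
Put $z_j:=\sum_{i\in B_l:\,j\in U_i}|w_i^R|$, so that $|z|\le b|w^R|$. The sum over $i,i'$ is then at most
$$Cb^2\sum_{j,j'\in U}z_jM_j\,z_{j'}M_{j'}\langle h_j,h_{j'}\rangle^2\le Cb^2\sum_{j\in U}z_j^2M_j^2\sum_{j'}\langle h_j,h_{j'}\rangle^2\le\frac{Cb^4\delta^2\chi_k(t)^2}{t^2}.$$
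Here we used $2xy\le x^2+y^2$ and then Lemma 4.1. By (20), (17) and (16), the fourth term contributes at most $Cm_km^{-d-3}\chi_k(t)/t$.

Since $n_l^{-2}\le Cm^{-d-1}$ by (3), the four estimates together prove (15). □

THEOREM 4.3. *We have $\mathcal W(Y_0,Y_\infty)\le C$.*

PROOF. Let $\phi$ be $C^1$ and 1-Lipschitz for $\|\cdot\|_*$. Let $\nabla_k\phi$ be its gradient with the coordinates outside $B_k$ set to zero. Then $|\langle\nabla_k\phi,y\rangle|\le\|y\|_k/\omega_k$, so Lemma 4.2 applies to $\Phi=(\omega_k/\varrho_k)\nabla_k\phi$. Also,
$$E\phi(Y_\infty)-E\phi(Y_0)=\int_0^\infty\sum_kE\langle\nabla_k\phi(Y_t),\dot Y_t\rangle\,dt.$$
For each $k$, split the integral at $t=n_k^{-3}$. Since $\int_{n_k^{-3}}^\infty\chi_k(t)t^{-1}dt\le CL_k$, we get
$$|E\phi(Y_\infty)-E\phi(Y_0)|\le C\sum_k\frac{\varrho_k}{\omega_k}m_k^{d+2}\le C\sum_km_k^{-d-1}\le C.\qquad\square$$

**5. The remaining steps.** We now let $V$ exhaust the orthant, and then pass from the Gaussian field to the Wiener process. From here on, $X$ is again the original field.

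PROOF OF THEOREM 1.2. By (7), Lemma 3.1, (10) and Theorem 4.3, for each $V$ there is a coupling of $X$ and $Z$ on $V$ with $E\|X-Z\|_*\le C$. Extend it to a coupling of the whole fields by sampling the other coordinates from their conditional laws.

Couplings of two given laws on the Polish space $\mathbf R^{\mathbf Z_+^d}$ form a weakly compact set. Take a limit point as $V\uparrow\mathbf Z_+^d$. By lower semicontinuity and monotone convergence, under the limit coupling the variable
$$\Theta:=\sum_k\|X-Z\|_k/\omega_k$$
satisfies $E\Theta\le C$. The set $\{j\le N\}$ meets only blocks with $n_k\le[N]$, and it meets each of them in a rectangle. Hence, for $[N]\ge2$,
$$\Big|S_N-\sum_{j\le N}Z_j\Big|\le\Theta\max_{k:n_k\le[N]}\omega_k\le C\Theta\,\Delta([N]).\qquad\square$$

PROOF OF THEOREM 1.1. In the associated case $\sigma^2\ge\rho(0)>0$, so it is enough to treat a $\theta$-dependent field with $\sigma^2>0$. Put $\Pi_N:=\sum_{s\in\mathcal S}[N]/N_s$. The series $\sum_N[N]^{-2}$ converges. Therefore, by Gaussian tail bounds and the Borel–Cantelli lemma, any centered Gaussian variables $\Gamma_N$ satisfy
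$$\operatorname{var}\Gamma_N\le C\Pi_N\ \text{ for all }N\quad\Longrightarrow\quad\Gamma_N=O\big((\Pi_N\log[N])^{1/2}\big)\ \text{ a.s.}\tag{21}$$

We first arrange for (C3) to hold. Let $\zeta_j^s$ be i.i.d. standard normal variables, independent of $X$, and let $e_s$ be the $s$th unit vector of $\mathbf Z^d$. Define
$$\tilde X_j:=X_j+\sum_{s\in\mathcal S}(\zeta_j^s-\zeta^s_{j+e_s}).$$
The partial sums of the added field telescope and have variance $2\Pi_N$, so (21) applies to them. Sets at distance at least 2 involve disjoint families of $\zeta$'s. Conditioning on $\zeta$ therefore shows that $\tilde X$ satisfies (2) with the same $\theta$. It clearly satisfies (C1).

Up to the factor $(2\pi)^{-d}$, the spectral density of $\tilde X$ on $[-\pi,\pi]^d$ is $F+q$, where
$$F(x):=\sum_j\rho(j)\cos\langle j,x\rangle\ge0,\qquad q(x):=2\sum_{s\in\mathcal S}(1-\cos x_s).$$
The function $F$ is continuous and depends only on $(x_s)_{s\in\mathcal S}$, so $F=\sigma^2$ wherever $q=0$. By compactness, $F+q$ is bounded away from zero, which is (C3). Theorem 1.2 now couples $\tilde X$ with a stationary Gaussian field $Z$ having the same spectrum.

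Next we couple $Z$ with $W$ by a spectral comparison; a step of this kind also appears in Bonnerjee and Karmakar (2026). Start from $W$. For $j\in\mathbf Z_+^d$, let $\sigma\xi_j$ be its increment over the unit cube with upper corner $j$. Complete these variables to an i.i.d. standard normal field on $\mathbf Z^d$. Realize $Z$ as the convolution of $\xi$ with the Fourier coefficients of $\sqrt{F+q}$.

By (8), $\sum_j\|j\|^2|\rho(j)|<\infty$, and hence
$$(\sqrt{F+q}-\sigma)^2\le|F-\sigma^2|+q\le Cq.$$
Let $R:=\{j\in\mathbf Z_+^d:j\le N\}$, and let $\hat1_R$ be the Fourier transform of its indicator. Parseval's identity gives
$$\operatorname{var}(Z(R)-W_N)\le\frac C{(2\pi)^d}\int|\hat1_R|^2q=C\sum_{s\in\mathcal S}|1_R-1_{R+e_s}|^2=2C\,\Pi_N.$$
So (21) applies again. Finally, glue the joint laws of $(X,\tilde X)$, $(\tilde X,Z)$ and $(Z,W)$ along their common marginals, using regular conditional distributions. Adding the three errors proves the theorem. □

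**6. Sharpness.** Part (a) below extends the Gaussian example of Bonnerjee and Karmakar (2026) to every associated field and every correlated direction. Part (b) is the classical obstruction coming from large summands.

PROPOSITION 6.1. (a) *Let $(X_j)$ be an associated field as in Theorem 1.1, and let $s\in\mathcal S$. There is $c>0$ such that, for every coupling with a Wiener process $W$ of variance $\sigma^2$ and every $N$ with $N_s\ge2$,*
$$P\Big(\max_{N'\in\{N,N-e_s\}}|S_{N'}-W_{N'}|>c\,([N]/N_s)^{1/2}\Big)\ge c.$$

(b) *For each $p>2$ there is an i.i.d. zero-mean field satisfying* (C1) *with the following property. For no $a<1/p$ and no coupling does $S_N-W_N=O([N]^a)$ hold a.s. on the cone $\{N:\max_sN_s\le2\min_sN_s\}$.*

PROOF. (a) Divide $S_N-S_{N-e_s}$ and $W_N-W_{N-e_s}$ by $([N]/N_s)^{1/2}$, and call the results $\eta$ and $\zeta$. Then $\zeta$ is $N(0,\sigma^2)$. Since $\rho\ge0$ and $s\in\mathcal S$,
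$$E\eta^2\le\sigma_s^2:=\sum_{i:i_s=0}\rho(i)<\sigma^2.$$
Choose $c_1>0$ with $E(|\zeta|-c_1)_+^2>\sigma_s^2$. On the event $\{|\eta-\zeta|\le c_1\}$ we have $|\eta|\ge(|\zeta|-c_1)_+$. Therefore
$$\sigma_s^2\ge E(|\zeta|-c_1)_+^2-(E\zeta^4)^{1/2}P(|\eta-\zeta|>c_1)^{1/2}.$$
This bounds $P(|\eta-\zeta|>c_1)$ from below, uniformly in $N$ and in the coupling.

(b) Take symmetric variables with $P(|X_j|>x)=x^{-p}(\log x)^{-2}$ for large $x$. Suppose that the bound holds for some $a$ with $0<a<1/p$. For $j\in(n,2n]^d$, the variable $X_j$ is a signed sum of $2^d$ values of $S$ at points of the cone. The corresponding increments of $W$ are $O(\sqrt{\log n})$ a.s. It follows that
$$\max_{j\in(n,2n]^d}|X_j|=O(n^{da})\qquad\text{a.s.}$$
But for $a<a'<1/p$ we have $n^dP(|X_j|>n^{da'})\to\infty$. By independence, the maximum exceeds $n^{da'}$ with probability tending to one, which is a contradiction. □

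PROOF OF COROLLARY 1.3. On $G_\tau$ we have $[N]/N_s\le[N]^{1/(1+\tau)}$ for all $s$. The first assertion therefore follows from Theorem 1.1.

If $\varepsilon>1/2-1/p$, use Proposition 6.1(b). All but finitely many points of the cone belong to $G_\tau$, because $\tau<1/(d-1)$.

If $\varepsilon>\tau/(2+2\tau)$, take $X_j:=\zeta_j+\zeta_{j+e_1}$ with i.i.d. standard normal $\zeta_j$. This field is associated and has $1\in\mathcal S$. Let
$$N:=(\lceil n^{(d-1)\tau}\rceil+1,n,\dots,n).$$
For large $n$, both $N$ and $N-e_1$ lie in $G_\tau$, and $[N]/N_1$ is of order $[N]^{1/(1+\tau)}$. Proposition 6.1(a) then contradicts (1). □

## APPENDIX

PROOF OF LEMMA 3.3. Split $B$ into at most $(3\mu)^d$ classes according to the residues of the coordinates modulo $3\mu$. Within a class, the $m$-neighborhoods of distinct sites are at distance at least $\mu$.

Fix a class, order its elements, and fix $R$. Let $T_R$ be the sum of $\eta_i^R-E\eta_i^R$ over the class. Let $T_R^*$ be the sum of independent variables with the same individual laws. We compare their characteristic functions by telescoping, as in Newman (1980). The neighborhoods are disjoint, so each partial sum has Lipschitz constant at most $\beta$. Applying (2) to real and imaginary parts gives
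$$|Ee^{\mathrm ixT_R}-Ee^{\mathrm ixT_R^*}|\le\sum_i\Big|\operatorname{cov}\Big(\exp\Big(\mathrm ix\sum_{i'<i}\eta_{i'}^R\Big),\exp(\mathrm ix\eta_i^R)\Big)\Big|\le Cx^2\beta^2nm^d\theta_\mu.$$

By Bernstein's inequality for independent variables, $P(|T_R^*|>y)\le(n|\mathcal R|)^{-1}$ for
$$y:=C(v+\beta)\log(2n|\mathcal R|),$$
and we may take $y\ge\beta$. Fix a smooth function $\varphi$ with $1_{[-1,1]}\le\varphi\le1_{[-2,2]}$. Since $\int x^2|\hat\varphi(x)|\,dx<\infty$, Fourier inversion yields
$$P(|T_R|>2y)\le1-E\varphi(T_R/y)\le P(|T_R^*|>y)+Cnm^d\theta_\mu.$$
As $|T_R|\le2n\beta$, a union bound gives
$$E\max_R|T_R|\le2y+2\beta+C\beta n^2|\mathcal R|m^d\theta_\mu.$$
Summing over the classes completes the proof. □
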